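\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the descent identity for\\ degenerate Eisenstein series on symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

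\begin{document}
\maketitle

\begin{abstract}
Hou and Lei showed that a Fourier coefficient of a degenerate Eisenstein series on $\Sp_{2n}$ restricts to a degenerate Eisenstein series on $\Sp_{2n-6}$ with the same parameter $s$. We give a short proof of their theorem. The unfolding is linear algebra. One local formula, obtained by Fourier inversion in a single variable, gives both the unramified $L$-factors and the analytic continuation. The proof also shows that the local descent is entire, and is surjective for every $s$ at every place.
\end{abstract}

\section{Introduction}

\subsection{Background}
A Fourier coefficient of an Eisenstein series is sometimes an Eisenstein series on a smaller group. Hou and Lei \cite{HL26} found an identity of this kind for symplectic groups. This paper proves it by a more elementary argument, which also sharpens its local part.

Let $F$ be a number field with adele ring $\bbA$, let $\chi$ be a Hecke character, and let $3\le k<n$. Write $P_k=P_{k,n}$ for the standard parabolic subgroup of $\Sp_{2n}$ with Levi factor $\GL_k\times\Sp_{2(n-k)}$, and $U_k$ for its unipotent radical. A holomorphic section $f_s$ of the normalized induced representation
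\[
 I_n(s)=\Ind_{P_k(\bbA)}^{\Sp_{2n}(\bbA)}\chi|\det|^s\otimes\mathbf 1
\]
gives the Eisenstein series $E_{f_s}(g)=\sum_{\gamma\in P_k(F)\backslash\Sp_{2n}(F)}f_s(\gamma g)$. Fix a nontrivial character $\psi$ of $F\backslash\bbA$. The Fourier coefficient in question is attached to the orbit $\calO=(3^21^{2n-6})$:
\[
 F_{\psi_\calO}(E_{f_s})(g)=\int_{U_2(F)\backslash U_2(\bbA)}E_{f_s}(ug)\,\psi_\calO(u)\,du,
 \qquad \psi_\calO(u)=\psi(u_{1,3}+u_{2,2n-2}).
\]

\subsection{Main theorems}
Embed $\Sp_{2(n-3)}$ in $\Sp_{2n}$ by $g\mapsto\diag(I_3,g,I_3)$. Its image normalizes $U_2$ and fixes $\psi_\calO$.

\begin{theorem}\label{main1}
For $\Re(s)\gg0$, the restriction of $F_{\psi_\calO}(E_{f_s})$ to $\Sp_{2(n-3)}(\bbA)$ is the Eisenstein series of a section $\calF(f_s)$ of
\[
 I_{n-3}(s)=\Ind_{P_{k-2,n-3}(\bbA)}^{\Sp_{2(n-3)}(\bbA)}\chi|\det|^s\otimes\mathbf 1 .
\]
This section, given by \eqref{descent}, and the identity continue meromorphically to $\bbC$. At each place $v$, the local descent integrals extend to an entire family of operators
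\[
 \calF_{v,s}:I_{n,v}(s)\longrightarrow I_{n-3,v}(s),
\]
continuous if $v$ is Archimedean. For every $s\in\bbC$, the operator $\calF_{v,s}$ is surjective, both on smooth vectors and on vectors finite under the maximal compact subgroups.
\end{theorem}

\begin{theorem}\label{main2}
Let $v$ be a finite place at which $\chi_v$ and $\psi_v$ are unramified. The normalized spherical sections satisfy $\calF_{v,s}(f^\circ_{n,v,s})=c_v(s)f^\circ_{n-3,v,s}$, with
\[
 c_v(s)^{-1}=L_v(\chi_v^2,2s+k-1)\,L_v\Bigl(\chi_v,s+n-\frac{k+1}2\Bigr)\,L_v\Bigl(\chi_v,s+n-\frac{k-1}2\Bigr).
\]
\end{theorem}

These statements contain Theorems 1.1, 1.2 and 3.5 of \cite{HL26}. There, surjectivity is proved when $\Re(s)\ge0$ and the local family is assumed regular at $s$, and only density of the image is obtained at Archimedean places.

The proof in \cite{HL26} unfolds by the Bruhat decomposition. It finds $c_v(s)$ from several root exchanges and the Gindikin--Karpelevich and Casselman--Shalika formulas. It continues the other local integrals by the Dixmier--Malliavin theorem and the theory of Jacquet integrals, and it studies their images by duality. Here the sections are viewed as functions on isotropic frames. After one root exchange, the local integral involves only two vectors, subject to one quadratic equation. Fourier inversion in that equation gives formula \eqref{key}, which converges for all $s$ and is evaluated in a few lines for unramified data. Surjectivity is proved by writing down a preimage. Beyond basic structure theory and Fourier analysis, we quote only the convergence and meromorphic continuation of Eisenstein series \cite{MW95,BL24} and of Hecke $L$-functions.

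Related descent identities appear in \cite{Ike94,GS21,Haz22}, and Hou \cite{Hou26} studies local modules behind the identities of \cite{GS21}. The devices used below are classical. Representing a section by a Schwartz function is Godement's method; see \cite{GJ72}, and \cite{Jac09} for its use with Whittaker integrals. Integrating over a quadric by Fourier inversion goes back to Weil \cite{Wei65}. For root exchange see \cite[Section~7.1]{GRS11} and \cite{GGS17}. Our functional $\lambda_s$ is a generalized Jacquet integral of the kind studied in \cite{Jac67,CS80,Wal06}, although we use no result of that theory. Three steps follow \cite{HL26}: the transformation law of the descended section, the first root exchange of their Section~4, and the idea, from their Proposition~4.4, of extending compactly supported sections from a locally closed set.

Section~\ref{prelim} sets up coordinates and Section~\ref{global} carries out the unfolding. Section~\ref{local} contains the local theory, including Theorem~\ref{main2}. Section~\ref{last} finishes the proof of Theorem~\ref{main1} and deduces global surjectivity.

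\section{Preliminaries}\label{prelim}

\subsection{Groups}
The group $G=\Sp_{2n}$ acts on the right on the space $V$ of row vectors. The standard basis $\varepsilon_1,\dots,\varepsilon_{2n}$ is symplectic, with $\pair{\varepsilon_i}{\varepsilon_{2n+1-i}}=1$ for $i\le n$. Write $V=A\oplus W\oplus B$, where $A$ has ordered basis $\varepsilon_1,\varepsilon_2$, the plane $B$ has ordered basis $\varepsilon_{2n},\varepsilon_{2n-1}$, and $W$ is spanned by the remaining $\varepsilon_i$. Then
\[
 \pair{(a,x,b)}{(a',x',b')}=a\cdot b'-b\cdot a'+\pair{x}{x'}.
\]
A pair of vectors $X=(X_1,X_2)$ is regarded as a matrix with rows $X_1,X_2$. The group $U=U_2$ consists of the maps
\[
 u(X,Z):(a,x,b)\longmapsto\bigl(a,\ x+aX,\ b+aZ+(\pair{x}{X_1},\pair{x}{X_2})\bigr),
\]
where $X\in W^2$, $Z\in\Mat_2$ and $Z_{12}-Z_{21}=\pair{X_1}{X_2}$. We have
\begin{equation}\label{law}
\begin{aligned}
 u(X,Z)\,u(X',Z')&=u\bigl(X+X',\,Z+Z'+(\pair{X_i}{X'_j})_{i,j}\bigr),\\
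 m^{-1}u(X,Z)\,m&=u(Xm,Z)\qquad(m\in\Sp(W)).
\end{aligned}
\end{equation}
For orthogonal vectors $e,e'\in V$, the map
\[
 \tau(e,e'):x\longmapsto x+\pair{x}{e}e'+\pair{x}{e'}e
\]
belongs to $G$, and $c\mapsto\tau(ce,e')$ is a one-parameter unipotent subgroup.

Let $K_v$ be the standard maximal compact subgroup of $G(F_v)$. Each additive coordinate carries the measure self-dual for $\psi_v$.

\subsection{Embeddings}
Put $\xi=(\xi_1,\xi_2)=(\varepsilon_3,\varepsilon_{2n-2})$, and let $W'$ be the orthogonal complement of $\xi_1,\xi_2$ in $W$. Then $G'=\Sp(W')$ is the embedded $\Sp_{2(n-3)}$. Put $K'_v=K_v\cap G'(F_v)$. For $1\le j\le k-2$ set
\[
 \ell_j=\varepsilon_{2n-k-1+j},\qquad \ell_j^*=\varepsilon_{k+2-j},
\]
so that $\pair{\ell_i^*}{\ell_j}=\delta_{ij}$. Let $\ell$ and $\ell^*$ be the matrices with these rows, and let $N_0$ be the row space of $\ell$. The stabilizer of $N_0$ in $G'$ is $P'=P_{k-2,n-3}$.

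Let $W_1$ be the orthogonal complement in $W$ of all the $\ell_j$ and $\ell^*_j$. It contains $\xi_1,\xi_2$ and has dimension $2r$, where $r=n-k$.

\subsection{Degenerate Eisenstein series}
A \emph{frame} is a $k\times2n$ matrix $T_*g$, where $T_*=(0\ \ I_k)$ and $g\in G$. Over a field, the frames are the bases of the isotropic $k$-dimensional subspaces of $V$. A vector $f$ of $I_n(s)$ depends on $g$ only through $T_*g$. Since $\delta_{P_k}=|\det|^{2n-k+1}$, its transformation law reads
\begin{equation}\label{homog}
 f(hT)=\mu(\det h)^{-1}f(T)\quad(h\in\GL_k),\qquad \mu=\chi|\cdot|^\sigma,\quad \sigma=s+n-\frac{k-1}2 .
\end{equation}
The group acts by $(\rho(g)f)(T)=f(Tg)$. The same description applies to $I_{n-3}(s)$, with frames of $k-2$ vectors in $W'$ and with $\sigma-2$ in place of $\sigma$.

Global sections are finite under $\prod_vK_v$. Thus a holomorphic section is a finite combination, with holomorphic coefficients, of factorizable \emph{flat} sections, that is, sections whose restriction to $\prod_vK_v$ is independent of $s$. Locally, $I_{n,v}(s)$ denotes the space of all smooth vectors.

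For a rational isotropic $k$-dimensional subspace $L$, put $f(Lg)=f(Tg)$, where $T$ is any rational basis of $L$. Then $E_{f_s}(g)=\sum_Lf_s(Lg)$. For $\Re(s)\gg0$ this sum converges absolutely and locally uniformly in $g$.

\subsection{Fourier coefficients}
Put $\beta(X,X')=\pair{X_1}{X'_2}+\pair{X'_1}{X_2}$. For $h\in\GL_2$ we have $\beta(hX,hX')=\det h\cdot\beta(X,X')$. In our coordinates,
\[
 \psi_\calO(u(X,Z))=\psi(\beta(X,\xi)).
\]
The other generic characters arise on replacing $\xi$ by any rational pair $\xi'$ with $\pair{\xi'_1}{\xi'_2}\ne0$. By Witt's theorem they are all conjugate under $\GL_2(F)\times\Sp(W)(F)$, so it suffices to treat $\xi$.

For $e=(0,0,b)\in B$, put $\xi_e=b_1\xi_2-b_2\xi_1$. If $e'=(0,x,b')\in B^\perp$, then $\tau(e,e')$ lies in $U$ and has $X=(b_1x,b_2x)$. Hence
\begin{equation}\label{char}
 \psi_\calO(\tau(ce,e'))=\psi(c\pair{e'}{\xi_e}).
\end{equation}

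\section{Fourier coefficients of the degenerate Eisenstein series}\label{global}

Work over $F$ or one of its completions. Let $\Omega$ be the set of isotropic $k$-dimensional subspaces $L$ such that
\[
 \text{(a)}\quad L\cap B^\perp\text{ is orthogonal to }\xi_1\text{ and }\xi_2,
 \qquad\qquad\text{(b)}\quad L^\perp\cap B=0 .
\]

\begin{lemma}\label{orbits}
If $L\notin\Omega$, then $L$ is stabilized by a subgroup $c\mapsto\tau(ce,e')$ with $e\in B$, $e'\in B^\perp$ and $\pair{e'}{\xi_e}\ne0$. The set $\Omega$ is the disjoint union of the $U$-orbits of the spaces $A\oplus N$, where $N$ runs over the isotropic $(k-2)$-dimensional subspaces of $W'$. The stabilizer of $A\oplus N$ in $U$ is $\{u(X,0):X\in N^2\}$.
\end{lemma}

\begin{proof}
The map $\tau(ce,e')$ stabilizes $L$ if $e'\in L$, and also if $e,e'\in L^\perp$. If (a) fails, take $e'\in L\cap B^\perp$ not orthogonal to some $\xi_e$. Suppose that (a) holds and that $0\ne e\in L^\perp\cap B$. Then $\xi_e\notin L+B$: otherwise (a) would make $\xi_e$ orthogonal to both $\xi_1$ and $\xi_2$. So some $e'\in(L+B)^\perp=L^\perp\cap B^\perp$ has $\pair{e'}{\xi_e}\neq0$.

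Condition (b) says that $L$ projects onto $A$. In that case $L$ contains the rows of a matrix $(I_2,X,Z)$. They are orthogonal, so $Z_{12}-Z_{21}=\pair{X_1}{X_2}$, and they span $Au(X,Z)$. Thus $Lu(X,Z)^{-1}$ lies between $A$ and $A^\perp=A\oplus W$, and equals $A\oplus N$ with $N\subset W$ isotropic. The space $N$ is the image of $L\cap B^\perp$ in $B^\perp/B=W$. It therefore depends only on the orbit of $L$, and (a) is equivalent to $N\subset W'$. The stabilizer is read off from the definition of $u(X,Z)$.
\end{proof}

Let $T_0$ be the frame with rows $\varepsilon_1,\varepsilon_2,\ell_1,\dots,\ell_{k-2}$. It spans $L_0=A\oplus N_0$, whose stabilizer in $U$ we call $H$. Define
\begin{equation}\label{descent}
 \calF(f)(g)=\int_{H(\bbA)\backslash U(\bbA)}f(T_0ug)\,\psi_\calO(u)\,du,\qquad g\in G'(\bbA),
\end{equation}
and define $\calF_{v,s}$ by the same integral over $F_v$. These are the descent integrals of \cite{HL26}: the Weyl element $w$ in Section~3 of that paper satisfies $T_*w=\diag(-I_2,I_{k-2})T_0$.

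\begin{proposition}\label{unfold}
For $\Re(s)\gg0$, the integral \eqref{descent} converges absolutely, and
\[
 F_{\psi_\calO}(E_{f_s})(g)=\sum_{\gamma\in P'(F)\backslash G'(F)}\calF(f_s)(\gamma g),\qquad g\in G'(\bbA).
\]
\end{proposition}

\begin{proof}
Let $U_L$ be the stabilizer of $L$ in $U$. Since $U(F)\backslash U(\bbA)$ is compact, we may group the terms of $E_{f_s}$ into $U(F)$-orbits and obtain the absolutely convergent expression
\[
 F_{\psi_\calO}(E_{f_s})(g)=\sum_{L\bmod U(F)}\ \int_{U_L(F)\backslash U(\bbA)}f_s(Lug)\,\psi_\calO(u)\,du .
\]
The group $U_L$ acts on $L$ with determinant one, so $u\mapsto f_s(Lug)$ is left $U_L(\bbA)$-invariant. By Lemma~\ref{orbits} and \eqref{char}, the terms with $L\notin\Omega$ vanish. The other orbits are represented by $L=L_0\gamma$ with $\gamma\in P'(F)\backslash G'(F)$. For these, $\psi_\calO$ is trivial on $U_L(\bbA)$, and $U_L(F)\backslash U_L(\bbA)$ has volume one. The substitution $u\mapsto\gamma^{-1}u\gamma$ turns the term of $L$ into $\calF(f_s)(\gamma g)$.
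\end{proof}

\begin{lemma}\label{equiv}
Whenever they converge absolutely, $\calF(f)$ and $\calF_{v,s}(f)$ satisfy the transformation laws of $I_{n-3}(s)$ and $I_{n-3,v}(s)$.
\end{lemma}

\begin{proof}
Let $p\in P'$ and write $\ell p=h\ell$ with $h\in\GL_{k-2}$. Then $T_0up=\diag(I_2,h)\,T_0\,p^{-1}up$. The determinant of $p$ on $W/N_0$ is $(\det h)^{-1}$. By \eqref{law}, the map $u\mapsto p^{-1}up$ multiplies the measure on $H\backslash U$ by $|\det h|^{-2}$, and it fixes $\psi_\calO$. Therefore
\[
 \calF(f)(pg)=\mu(\det h)^{-1}|\det h|^2\,\calF(f)(g).
\]
This is \eqref{homog} with $\sigma-2$ in place of $\sigma$.
\end{proof}

\section{Local computations}\label{local}

In this section $F$ is a local field, and we drop $v$ from the notation. At a finite place, $\mathfrak o$ is the ring of integers, $\varpi$ is a uniformizer with $|\varpi|=q^{-1}$, and smooth means locally constant. We write $\calS$ for spaces of Schwartz--Bruhat functions.

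Define the norm of a frame by $\|hT_*\kappa\|=|\det h|$ for $h\in\GL_k$ and $\kappa\in K$. It is comparable to the largest absolute value of a $k\times k$ minor. The map $f\mapsto f\|\cdot\|^{-s}$ identifies $I_n(0)$ with $I_n(s)$; this is the compact picture, and likewise for $G'$. A family of linear maps between fixed spaces is called \emph{entire} if it takes each vector to an entire function of $s$, and, at Archimedean places, each map is continuous. Such a family is equicontinuous for $s$ in a compact set, by the Banach--Steinhaus theorem. At finite places we require each of these entire functions to take values in a finite-dimensional space. Entire families can be composed, and $\rho(g)$ is one.

Put $U^1=\{u(X,Z):X\in W_1^2\}$, with measure $dX\,dZ_{11}\,dZ_{12}\,dZ_{22}$. For $y\in\Mat_{2\times(k-2)}$ put $u_y=u(y\ell^*,0)$. The products $uu_y$ with $u\in U^1$ represent $H\backslash U$, and $\psi_\calO(u_y)=1$. Hence
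\begin{equation}\label{split}
 \calF_s(f)(1)=\int J_s(f,y)\,dy,
\end{equation}
where
\[
 J_s(f,y)=\lambda_s(\rho(u_y)f),\qquad \lambda_s(f)=\int_{U^1}f(T_0u)\,\psi_\calO(u)\,du .
\]
The frame $T_0uu_y$ has $I_k$ as a submatrix, so each of the coordinates $X,Z,y$ is, up to sign, one of its maximal minors. If $|\mu|=|\cdot|^{\sigma_0}$, then $|f(T)|\ll\|T\|^{-\sigma_0}$ by \eqref{homog}. All these integrals therefore converge absolutely in a right half-plane independent of $f$.

\subsection{Two identities}
The first identity is the root exchange. Put $m_{ij}(c)=\tau(c\ell_j,\xi_i)$ for $i=1,2$ and $1\le j\le k-2$.

\begin{lemma}\label{exchange}
For $\Re(s)\gg0$ we have $J_s(\rho(m_{ij}(c))f,y)=\psi(-cy_{ij})\,J_s(f,y)$.
\end{lemma}

\begin{proof}
Write $m=m_{ij}(c)$. For $u\in U^1$, the frame $T_0um$ is obtained from $T_0u$ by adding multiples of the row $\ell_j$ to the first two rows. So $\lambda_s\circ\rho(m)=\lambda_s$. By \eqref{law},
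\[
 u_ym=m\,u(X',0)\,u_y,\qquad X'=(cy_{1j}\xi_i,\ cy_{2j}\xi_i).
\]
Here $u(X',0)\in U^1$ and $\beta(X',\xi)=cy_{ij}$. The lemma follows because $\lambda_s$ transforms under $U^1$ by $\psi_\calO^{-1}$.
\end{proof}

The second identity computes $\lambda_s$. Put $V_1=A\oplus W_1\oplus B$. Write a pair $S\in V_1^2$ as $(h,X,Z)$, with $h,Z\in\Mat_2$ and $X\in W_1^2$, and set
\[
 Q(S)=\pair{S_1}{S_2}=h_1\cdot Z_2-h_2\cdot Z_1+\pair{X_1}{X_2}.
\]
Then $Q(hS)=\det h\cdot Q(S)$. Let $C$ be the set of linearly independent pairs with $Q(S)=0$. For $S\in C$, let $f^\flat(S)$ be the value of $f$ at the frame with rows $S_1,S_2,\ell_1,\dots,\ell_{k-2}$. Thus $f(T_0u(X,Z))=f^\flat(I_2,X,Z)$ on $U^1$. We say that $\Phi\in\calS(V_1^2)$ \emph{represents} $f\in I_n(s)$ if
\begin{equation}\label{godement}
 f^\flat(S)=\int_{\GL_2}\Phi(hS)\,\mu(\det h)\,d^\times h\qquad(S\in C).
\end{equation}

For any $\Phi\in\calS(V_1^2)$, take the partial Fourier transform
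\[
 \widetilde\Phi(h,X_1,Y,\zeta)=\int_{W_1}\int_{\Mat_2}\Phi(h,X,Z)\,\psi\bigl(\pair{Y}{X_2}+\zeta_1\cdot Z_2-\zeta_2\cdot Z_1\bigr)\,dZ\,dX_2 .
\]
For $h\in\GL_2$ put $\eta=(\det h)^{-1}h\xi\in W_1^2$, so that $\pair{\eta_1}{\eta_2}=(\det h)^{-1}$. Define
\begin{align*}
 R_0(t,h)&=\int_{W_1}\widetilde\Phi(h,\,Y,\,tY+\eta_1,\,th)\,\psi(\pair{Y}{\eta_2})\,dY,\\
 R_\infty(t,h)&=\int_{W_1}\widetilde\Phi(th,\,tY-\eta_1,\,Y,\,h)\,\psi(\pair{Y}{\eta_2})\,dY .
\end{align*}
Finally, put $\nu=\mu|\cdot|^{-2r-1}$ and
\begin{equation}\label{key}
\begin{aligned}
 \Psi_s(\Phi)={}&\int_{|t|\le1}\int_{\GL_2}R_0(t,h)\,\nu(\det h)\,d^\times h\,dt\\
 &+\int_{|t|>1}\chi(t)^{-2}|t|^{-(2s+k-1)}\int_{\GL_2}R_\infty(t^{-1},h)\,\psi\Bigl(\frac{-t}{\det h}\Bigr)\nu(\det h)\,d^\times h\,dt .
\end{aligned}
\end{equation}

\begin{lemma}\label{fourier}
The iterated integrals in \eqref{key} converge for all $s\in\bbC$ and define an entire family of functionals on $\calS(V_1^2)$. If $\Re(s)\gg0$ and $\Phi$ represents $f\in I_n(s)$, then $\lambda_s(f)=\Psi_s(\Phi)$.
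\end{lemma}

\begin{proof}
For the moment regard $h\in\Mat_2$ and $\eta\in W_1^2$ as independent variables. In $R_0$ and $R_\infty$, the argument of $\widetilde\Phi$ is an injective linear function of $(h,Y,\eta_1)$, and the integral is a Fourier transform in $Y$. So both are Schwartz functions of $(h,\eta)$, uniformly for $|t|\le1$. Now let $\eta=(\det h)^{-1}h\xi$. Its coordinates include the entries of $h^{-1}$, up to sign. It follows that $R_0(t,\cdot)$ and $R_\infty(t,\cdot)$ are Schwartz functions on $\GL_2$, uniformly for $|t|\le1$. At a finite place this means that they range over a finite subset of $C_c^\infty(\GL_2)$. At an Archimedean place it means that all their invariant derivatives decay faster than any power of the entries of $h$ and $h^{-1}$, with bounds given by seminorms of $\Phi$.

Both inner integrals in \eqref{key} are therefore entire in $s$, and the first term is an entire family. For $R=R_\infty(t^{-1},\cdot)$, the second inner integral is a constant times the Fourier transform, evaluated at $-t$, of
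\[
 a\longmapsto|a|^{-1}\nu(a)^{-1}\int_{\SL_2}R\bigl(\diag(a^{-1},1)h'\bigr)\,dh' .
\]
This function and its derivatives decay rapidly at $0$ and at $\infty$. Extended by zero, it lies in $\calS(F)$, uniformly for $|t|>1$ and for $s$ in a compact set. So the second inner integral decays rapidly in $t$, with the same uniformity, and the second term is an entire family as well.

Now let $\Re(s)\gg0$ and insert \eqref{godement} into $\lambda_s(f)$. With absolute values inside, the right side of \eqref{godement} is locally bounded and homogeneous on $C$, so it obeys the same bound as $|f^\flat|$. We may thus integrate over $U^1$ first. For fixed $h$, use $Q(I_2,X,Z)=Z_{21}-Z_{12}+\pair{X_1}{X_2}$ as a coordinate in place of $Z_{21}$. Fourier inversion in this coordinate gives
\begin{multline*}
 \int_{U^1}\Phi(h,hX,hZ)\,\psi(\beta(X,\xi))\,du\\
 =\int_F\int_{W_1^2\times\Mat_2}\Phi(h,hX,hZ)\,\psi\bigl(tQ(I_2,X,Z)+\beta(X,\xi)\bigr)\,dX\,dZ\,dt .
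\end{multline*}
Replace $(X,Z,t)$ by $(h^{-1}X,h^{-1}Z,t\det h)$. The Jacobian is $|\det h|^{-2r-1}$, and the phase becomes
\[
 tQ(h,X,Z)+\beta(X,\eta)=\pair{tX_1+\eta_1}{X_2}+(th_1\cdot Z_2-th_2\cdot Z_1)+\pair{X_1}{\eta_2}.
\]
The integral over $X$ and $Z$ is now $R_0(t,h)$. Hence
\begin{equation}\label{double}
 \lambda_s(f)=\int_{\GL_2}\int_FR_0(t,h)\,\nu(\det h)\,dt\,d^\times h .
\end{equation}

Replacing $h$ by $t^{-1}h$ replaces $\eta$ by $t\eta$. The substitution $Y\mapsto t^{-1}Y-\eta_1$ in the definition of $R_0$ then gives
\[
 R_0(t,t^{-1}h)=|t|^{-2r}\,\psi\Bigl(\frac{-t}{\det h}\Bigr)R_\infty(t^{-1},h).
\]
Also $\nu(t)^{-2}|t|^{-2r}=\chi(t)^{-2}|t|^{-(2s+k-1)}$. These two equalities show that \eqref{double} converges absolutely for $\Re(s)\gg0$, and that its part with $|t|>1$ is the second term of \eqref{key}.
\end{proof}

\subsection{The unramified case}

\begin{proof}[Proof of Theorem~\ref{main2}]
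Let $f^\circ$ be the normalized spherical section, and take $\Re(s)\gg0$. The identity for other $s$ follows from Proposition~\ref{entire} below. By Lemma~\ref{equiv}, $\calF_s(f^\circ)$ is spherical, so we need only its value at $1$. For $c\in\mathfrak o$ we have $m_{ij}(c)\in K$. Lemma~\ref{exchange} then shows that $J_s(f^\circ,y)=0$ unless $y$ is integral, in which case $u_y\in K$. By \eqref{split}, $\calF_s(f^\circ)(1)=\lambda_s(f^\circ)$.

Give $\GL_2(\mathfrak o)$ volume one, and let $\Phi$ be the characteristic function of $V_1(\mathfrak o)^2$. Every $\GL_2$-orbit in $C$ contains an integral pair $S$ of rank two modulo $\varpi$. For such a pair, $f^{\circ\flat}(S)=1$, and $hS$ is integral exactly when $h$ is. Counting Hermite normal forms, we find
\[
 \int_{\GL_2}\Phi(hS)\,\mu(\det h)\,d^\times h=\sum_{i,j\ge0}q^j\mu(\varpi)^{i+j}=L(\chi,\sigma)L(\chi,\sigma-1).
\]
So $\Phi$ represents $L(\chi,\sigma)L(\chi,\sigma-1)f^\circ$.

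The function $\widetilde\Phi$ is again the characteristic function of the integral points. For $|t|\le1$, both $R_0(t,h)$ and $R_\infty(t,h)$ equal $1$ if $h$ and $\eta$ are integral, that is, if $h\in\GL_2(\mathfrak o)$, and vanish otherwise. The integral of $\psi(t)$ over $|t|=q^j$ is $-1$ for $j=1$ and $0$ for $j\ge2$. Thus \eqref{key} gives
\[
 \Psi_s(\Phi)=1+\int_{|t|>1}\chi(t)^{-2}|t|^{-(2s+k-1)}\psi(t)\,dt=1-\chi(\varpi)^2q^{-(2s+k-1)}.
\]
Dividing by $L(\chi,\sigma)L(\chi,\sigma-1)$, with $\sigma=s+n-\frac{k-1}2$, we obtain $c_v(s)$.
\end{proof}

\subsection{The ramified and Archimedean cases}
The next two propositions hold at every place.

\begin{proposition}\label{entire}
The integrals $\calF_s$ extend to an entire family of operators $I_n(s)\to I_{n-3}(s)$.
\end{proposition}

\begin{proof}
We first continue $\lambda_s$. The group $\GL_2$ acts freely and properly on $C$ with compact quotient. So there is $\theta\in C_c^\infty(C)$ with $\int_{\GL_2}\theta(hS)\,d^\times h=1$ for all $S\in C$. The set $C$ is a closed submanifold of the open set of independent pairs. Charts and a partition of unity give a continuous linear map that extends each smooth function on $C$, supported in the support of $\theta$, to an element of $C_c^\infty(V_1^2)$. For $f\in I_n(s)$, let $\Phi_{s,f}$ be the extension of $\theta f^\flat$. By \eqref{homog} it represents $f$. In the compact picture, $f\mapsto\Phi_{s,f}$ is an entire family. By Lemma~\ref{fourier}, so is $\lambda_s(f)=\Psi_s(\Phi_{s,f})$. Consequently $J_s(f,y)$ is entire in $s$, and Lemma~\ref{exchange} holds for all $s$.

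Next we show that \eqref{split} converges for all $s$. At a finite place, a flat section is fixed by an open subgroup of $K$ independent of $s$. Then $J_s(f,\cdot)$ is invariant under a fixed lattice, and Lemma~\ref{exchange} confines its support to a fixed compact set. So \eqref{split} is a finite sum.

At an Archimedean place, put $\omega(y)=1+\sum_{i,j}y_{ij}\bar y_{ij}$, and let $s$ stay in a compact set. Then $\lambda_s$ is bounded by finitely many derivatives on $K$. By \eqref{homog}, these derivatives of $\rho(u_y)f$ grow at most polynomially in $y$. Hence there are an integer $d$ and a continuous seminorm $p$ such that
\[
 |J_s(f,y)|\le\omega(y)^d\,p(f)\qquad\text{for all }f\text{ and }y .
\]
Differentiate Lemma~\ref{exchange} twice at $c=0$, in each real direction of $c$, and sum over $i,j$. This produces an element $\Delta$ of the enveloping algebra with $J_s(\rho(\Delta)f,y)=\omega(y)J_s(f,y)$. In the compact picture, $\rho(\Delta)$ is a differential operator depending polynomially on $s$. For every $M$ we get
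\[
 |J_s(f,y)|\le\omega(y)^{d-M}\,p(\rho(\Delta)^Mf).
\]

In both cases \eqref{split} defines an entire family of functionals. Put $\calF_s(f)(g)=\calF_s(\rho(g)f)(1)$ for $g\in G'$. This is smooth in $g$, and the law of Lemma~\ref{equiv} persists by analytic continuation. In the compact picture the action of $K'$ does not depend on $s$, and derivatives along $K'$ pass to $f$. So $\calF_s$ is an entire family of operators.
\end{proof}

\begin{proposition}\label{onto}
For every $s_0\in\bbC$, the operator $\calF_{s_0}$ is surjective. It also maps the $K$-finite vectors onto the $K'$-finite vectors.
\end{proposition}

\begin{proof}
Condition (b) defines an open subset of $P_k\backslash G$. On it $L\cap B^\perp$ has constant dimension, so condition (a) makes $\Omega$ closed in this open set. By Lemma~\ref{orbits} and the decomposition $G'=P'K'$, the set $\Omega$ is the orbit of $L_0$ under $UK'$, with stabilizer $H(P'\cap K')$. Being a locally closed orbit, it is an embedded submanifold isomorphic to $H(P'\cap K')\backslash UK'$.

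Choose $\alpha\in C_c^\infty(H\backslash U)$ of integral one. After averaging, we may assume that it is invariant under conjugation by $P'\cap K'$. Given $\varphi\in I_{n-3}(s_0)$, define $f$ on the frames over $\Omega$ by
\[
 f(hT_0u\kappa)=\mu(\det h)^{-1}\,\alpha(u)\,\psi_\calO(u)^{-1}\,\varphi(\kappa),\qquad h\in\GL_k,\ u\in U,\ \kappa\in K',
\]
with $\mu$ taken at $s_0$. This is well defined. Indeed, $H$ fixes $T_0$ up to a unipotent matrix, and the inducing characters of $I_n(s_0)$ and $I_{n-3}(s_0)$ differ by $|\det|^2$, which is trivial on $P'\cap K'$.

Thus $f$ is a compactly supported smooth section, over $\Omega$, of the line bundle that defines $I_n(s_0)$. By a partition of unity it extends to a compactly supported section on the open set above, and then by zero to a vector $f\in I_n(s_0)$. Put $f_s=f\|\cdot\|^{s_0-s}$. For $\kappa\in K'$, the function $u\mapsto f_s(T_0u\kappa)$ is supported in the support of $\alpha$. The integral defining $\calF_s(f_s)(\kappa)$ therefore converges for all $s$ and is entire, so it equals the continuation of Proposition~\ref{entire}. At $s=s_0$ it gives
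\[
 \calF_{s_0}(f)(\kappa)=\varphi(\kappa)\int_{H\backslash U}\alpha(u)\,du=\varphi(\kappa).
\]
Hence $\calF_{s_0}(f)=\varphi$.

The last assertion needs proof only at Archimedean places. The $K$-finite vectors are dense, so their image is a dense $K'$-stable space of $K'$-finite vectors. It meets each $K'$-isotypic component in a dense subspace. These components are finite-dimensional, so the image contains all of them.
\end{proof}

\section{Proof of the main descent theorem and an application}\label{last}

\subsection{Proof of the main descent theorem}

\begin{proof}[Proof of Theorem~\ref{main1}]
The local assertions are Propositions~\ref{entire} and~\ref{onto}. For the global ones, we may assume that $f_s=\bigotimes_vf_{s,v}$ is factorizable and flat. Let $\Sigma$ be a finite set of places, containing the Archimedean ones, outside which $\chi_v$ and $\psi_v$ are unramified and $f_{s,v}=f^\circ_{n,v,s}$. For $\Re(s)\gg0$, the absolutely convergent integral \eqref{descent} is the product of the local integrals. Theorem~\ref{main2} gives
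\begin{equation}\label{euler}
 \calF(f_s)=\frac{\bigotimes_{v\in\Sigma}\calF_{v,s}(f_{s,v})\otimes\bigotimes_{v\notin\Sigma}f^\circ_{n-3,v,s}}
 {L^\Sigma(\chi^2,2s+k-1)\,L^\Sigma\bigl(\chi,s+n-\frac{k+1}2\bigr)\,L^\Sigma\bigl(\chi,s+n-\frac{k-1}2\bigr)} .
\end{equation}
The numerator is an entire section of $I_{n-3}(s)$. It is finite under $\prod_vK'_v$, since $K'_v\subset K_v$. The denominator is meromorphic and not identically zero. So $\calF(f_s)$ is a meromorphic section. Proposition~\ref{unfold} identifies its Eisenstein series with the restriction of $F_{\psi_\calO}(E_{f_s})$ for $\Re(s)\gg0$. Both sides are meromorphic in $s$, so the identity holds on $\bbC$.
\end{proof}

\subsection{Global surjectivity}

\begin{corollary}
Suppose that $\chi$ is unitary. On the half-plane $\Re(s)>1-k/2$, the descent $\calF:I_n(s)\to I_{n-3}(s)$ is holomorphic, and it is surjective at every point.
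\end{corollary}

\begin{proof}
Since $n\ge k+1$, the three Euler products in \eqref{euler} converge absolutely on this half-plane. They are therefore holomorphic and nonzero there. Given a pure tensor in $I_{n-3}(s)$, enlarge $\Sigma$ so that the tensor is spherical outside $\Sigma$. Choose preimages at the places of $\Sigma$ by Proposition~\ref{onto}, and apply \eqref{euler}.
\end{proof}

In particular, let $a=3k-2n\ge1$ and $\Re(s)\ge0$, with $\chi$ unitary. Applying the corollary $n-k$ times shows that the iterated descent maps $I_n(s)$ onto the Siegel degenerate principal series of $\Sp_{2a}(\bbA)$ with the same $\chi$ and $s$.

\begin{thebibliography}{GGS17}

\bibitem[BL24]{BL24}
J.~Bernstein and E.~Lapid, \emph{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. \textbf{37} (2024), 187--234.

\bibitem[CS80]{CS80}
W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups. II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

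\bibitem[GRS11]{GRS11}
D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GS21]{GS21}
D.~Ginzburg and D.~Soudry, \emph{Two identities relating Eisenstein series on classical groups}, J. Number Theory \textbf{221} (2021), 1--108.

\bibitem[GJ72]{GJ72}
R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[GGS17]{GGS17}
R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and degenerate Whittaker models}, Compositio Math. \textbf{153} (2017), 223--256.

\bibitem[Haz22]{Haz22}
Z.~Hazan, \emph{An identity relating Eisenstein series on general linear groups}, arXiv:2212.00077.

\bibitem[Hou26]{Hou26}
A.~X.~Hou, \emph{Twisted Jacquet modules and induction from Speh representations}, arXiv:2610.12221.

\bibitem[HL26]{HL26}
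A.~X.~Hou and Y.~Lei, \emph{Fourier coefficients of the degenerate Eisenstein series on symplectic groups}, arXiv:2608.24719.

\bibitem[Ike94]{Ike94}
T.~Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. \textbf{34} (1994), 615--636.

\bibitem[Jac67]{Jac67}
H.~Jacquet, \emph{Fonctions de Whittaker associ\'ees aux groupes de Chevalley}, Bull. Soc. Math. France \textbf{95} (1967), 243--309.

\bibitem[Jac09]{Jac09}
H.~Jacquet, \emph{Archimedean Rankin--Selberg integrals}, in: Automorphic forms and $L$-functions II, Contemp. Math. 489, Amer. Math. Soc., 2009, 57--172.

\bibitem[MW95]{MW95}
C.~M\oe glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge Univ. Press, 1995.

\bibitem[Wal06]{Wal06}
N.~R.~Wallach, \emph{Holomorphic continuation of generalized Jacquet integrals for degenerate principal series}, Represent. Theory \textbf{10} (2006), 380--398.

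\bibitem[Wei65]{Wei65}
A.~Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. \textbf{113} (1965), 1--87.

\end{thebibliography}
\end{document}
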